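\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\loss}{\operatorname{loss}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Dfn}{Definition}[section]
\newtheorem*{Remark}{Remark}
\newtheorem*{Notation}{Additional notation}

\title{Equidistribution of inertia and mass\\ for optimal quantizers in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gersho conjectured that the Voronoi cells of an optimal $n$-point quantizer contribute equally to the quantization error as $n\to\infty$. Graf, Luschgy and Pag\`es added conjectures on the probabilities of the cells and on the differences $e_{n,r}^r-e_{n+1,r}^r$ of successive errors. We show that all three predictions hold up to a relative error $O((\log d)^2/d)$ in Euclidean space of dimension $d$, the first two in the mean over the cells. This is true for every order $r>0$ and uniformly over all absolutely continuous probabilities with a moment of order larger than $r$. The cells also have a common limiting radial profile, which is not that of a ball. Finally, where the density is continuous and positive, every single cell carries between $1/3$ and $4$ times the mean inertia once $d$ and $n$ are large.
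\end{abstract}

\noindent\emph{AMS subject classifications.} 60E99, 60D05, 62H30, 94A29.\\
\emph{Key words.} Vector quantization, Gersho's conjecture, Voronoi cells, high dimension.

\section{Introduction}

Optimal quantization approximates a probability distribution by finitely many points. The total error of this approximation has been understood since the work of Zador (see \cite{GN} for the history). Much less is known about the individual cells, although their probabilities are the weights of quantization cubature formulas and the codeword frequencies of source codes.

Let $r>0$, let $|\cdot|$ be the Euclidean norm on $\R^d$, and let $P=h\lambda^d$ be a probability with a finite moment of some order larger than $r$. Put
\[
e_{n,r}^r=\min\Bigl\{\int d(x,\alpha)^r\,dP(x)\Bigm|\alpha\subset\R^d,\ \operatorname{card}(\alpha)\le n\Bigr\}.
\]
Let $\alpha_n$ be any minimizer, let $W_{n,a}$, $a\in\alpha_n$, be its Voronoi cells, and let
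\[
I_{n,a}=\int_{W_{n,a}}|x-a|^r\,dP(x)
\]
be their inertias. Write $A=\int h^{d/(d+r)}d\lambda^d$ and $p=h^{d/(d+r)}/A$. The probability $P_r=p\lambda^d$ is called the point density measure. Zador's theorem (\cite{Z,BW} and \cite[Theorem~6.2]{GL}) states that
\begin{equation}\label{zador}
\lim_{n\to\infty}n^{r/d}e_{n,r}^r=QA^{1+r/d},
\end{equation}
where $Q>0$ is the infimum over $n$ of $n^{r/d}e_{n,r}^r$ for the uniform distribution on $[0,1]^d$.

Gersho \cite{Ge} conjectured that, for large $n$, the cells have a common shape and share the error equally. Graf, Luschgy and Pag\`es \cite{GLP} discuss the following three predictions:
\begin{align}
I_{n,a}&\sim e_{n,r}^r/n,\label{c1}\\
P_r(W_{n,a})&\sim 1/n,\label{c2}\\
e_{n,r}^r-e_{n+1,r}^r&\sim\frac rd\,\frac{e_{n,r}^r}{n}.\label{c3}
\end{align}
Where $h$ is continuous and positive, (\ref{c2}) is equivalent to their formula $P(W_{n,a})\sim Ah(a)^{r/(d+r)}/n$. (The constant in (\ref{c3}) is printed as $d/r$ in \cite{GLP}. Only $r/d$ is compatible with (\ref{zador}).)

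Sharp results are confined to dimensions one and two. Fort and Pag\`es \cite{FP} proved (\ref{c1}) for several families of distributions on the line. In the plane, most cells are nearly regular hexagons, by the moment theorem of Fejes T\'oth \cite{FT} and its stability version due to Gruber \cite{Gr1}. For $d=3$ the best lattice is known \cite{BS,Luo}, and there are bounds on the complexity of the cells \cite{CL} and local optimality results \cite{AI}, but the conjectures are open. In general dimension, \cite{GLP} establishes the orders of magnitude in (\ref{c1})--(\ref{c3}); see also \cite{Gr2,Zhu}. The constants there depend on $P$ and $d$, and the method loses a factor exponential in $d$.

In this paper we show that all three predictions become exact as the dimension grows. Let $\eps_d=(\log d)^2/d$. There is a constant $C$, depending only on $r$, such that for all $d\ge C$ and all $P$ as above,
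\[
\limsup_{n\to\infty}\sum_{a\in\alpha_n}\Bigl(\Bigl|\frac{I_{n,a}}{e_{n,r}^r}-\frac1n\Bigr|+\Bigl|P_r(W_{n,a})-\frac1n\Bigr|\Bigr)\le C\eps_d ,
\]
and the ratio of the two sides of (\ref{c3}) lies within $C\eps_d$ of $1$ for every large $n$ (Theorem~\ref{main}). The theorem also gives a weak form of the statement on shapes. For most cells, the $d$th power of the radial function in a uniformly random direction, divided by its mean, is nearly a standard exponential variable. Moreover, no cell is far from the prediction. On compact sets near which $h$ is continuous and positive, \emph{every} cell eventually satisfies
\[
\frac13\,\frac{e_{n,r}^r}{n}\le I_{n,a}\le 4\,\frac{e_{n,r}^r}{n}
\]
(Theorem~\ref{every}). We do not prove Gersho's conjecture in any fixed dimension, and we do not know whether the constants $1/3$ and $4$ can be replaced by $1+o(1)$.

Zador's classical upper and lower bounds for $Q$ differ by a factor $1+O(1/d)$. This does not force the cells to be equal: the volume of a cell enters its mean error through the power $r/d$, so such a gap leaves room for volume fluctuations of order one. Concentration of the volume is known for Poisson--Voronoi cells \cite{AS}, and the radial distribution of the cell of a random lattice is studied in \cite{O}. Those results use the randomness of the codebook, which is not available here.

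As in \cite{GLP}, we compare the gain from inserting a point with the loss from deleting one. To make this comparison lossless we use three ingredients.
\begin{itemize}
\item The second-order optimality condition for a single point. It says that from the boundary of each cell the two nearest points are seen, on average, under at least a right angle.
\item A reverse inequality, valid in the mean for all Voronoi tessellations up to an error $O(\log d/d)$. It comes from applying the divergence theorem on the Voronoi faces of every dimension.
\item A lower bound for the mean gain from an insertion. It rests on a Gaussian product inequality of Milman, Nakamura and Tsuji \cite{MNT} and a centering argument of Mulgund \cite{M}.
\end{itemize}

Section~\ref{s2} contains the inequalities for a single cell and Section~\ref{s3} those that hold in the mean. They are combined in Section~\ref{s4} for stationary infinite codebooks. In Section~\ref{s5} we obtain such codebooks as local limits of $\alpha_n$ and prove the main theorem. Section~\ref{s6} treats individual cells.

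\begin{Notation}
$B(x,R)$ is the open ball and $\kappa=\lambda^d(B(0,1))$. We measure volume by $m=\lambda^d/\kappa$, so that $m(B(x,R))=R^d$. The uniform probability on the unit sphere is $\sigma$. The letter $C$ denotes constants that depend only on $r$ and may change from line to line. In estimates that involve $C$, we assume that $d$ exceeds such a constant.
\end{Notation}

\section{Inequalities for a single Voronoi cell}\label{s2}

A set $\Lambda\subset\R^d$ is a \emph{Delone set} with constants $\delta_0,R_0>0$ if its points are at least $\delta_0$ apart and $d(\cdot,\Lambda)\le R_0$. For $a\in\Lambda$, let $W_a$ be the Voronoi cell and let $\rho(\theta)$, $|\theta|=1$, be its radial function with respect to $a$. For almost every $\theta$ the point $a+\rho(\theta)\theta$ belongs to exactly one other cell $W_{b(\theta)}$. Put
\[
\ell(\theta)=|b(\theta)-a|,\qquad \chi=\frac{\ell^2}{2\rho^2}\in(0,2].
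\]
Thus $1-\chi$ is the cosine of the angle under which $a$ and $b(\theta)$ are seen from the boundary point. We write
\[
\langle f\rangle_a=\int f\rho^d\,d\sigma,\qquad V_a=m(W_a)=\langle1\rangle_a,\qquad I_a=\int_{W_a}|x-a|^r\,dm=\frac d{d+r}\langle\rho^r\rangle_a .
\]
The effects of inserting a point $y$ and of deleting the point $a$ are
\[
\gain_\Lambda(y)=\int\bigl(d(x,\Lambda)^r-|x-y|^r\bigr)_+\,dm(x),\qquad \loss_\Lambda(a)=\gain_{\Lambda\setminus\{a\}}(a).
\]

\begin{Dfn}
Let $0\le\gamma_1\le\gamma_2$. A Delone set $\Lambda$ is \emph{$(\gamma_1,\gamma_2)$-stable} if
\begin{enumerate}
\item[(S1)] $\gain_\Lambda(y)\le\gamma_1$ for all $y\in\R^d$;
\item[(S2)] $\loss_\Lambda(a)\ge\gamma_2$ for all $a\in\Lambda$;
\item[(S3)] every $a\in\Lambda$ is a local maximum point of $\gain_{\Lambda\setminus\{a\}}$.
\end{enumerate}
\end{Dfn}

\begin{Lem}[Deletion]\label{del}
For every Delone set $\Lambda$ and every $a\in\Lambda$,
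\[
\loss_\Lambda(a)\le\frac rd\,\bigl\langle(\chi+C/d)\rho^r\bigr\rangle_a .
\]
\end{Lem}

\begin{proof}
After deleting $a$, assign the point $x=a+t\rho\theta$, $0\le t\le1$, to $b=b(\theta)$. Since $2\rho\,\theta\cdot(b-a)=\ell^2$, we have $|x-b|^2=\rho^2(t^2+2(1-t)\chi)$. Hence
\begin{equation}\label{del2}
\loss_\Lambda(a)\le\Bigl\langle\rho^r\int_0^1\bigl[(t^2+2(1-t)\chi)^{r/2}-t^r\bigr]\,d\,t^{d-1}\,dt\Bigr\rangle_a .
\end{equation}
The square bracket is at most $r\chi(1-t)+C(1-t)^2$, by Taylor's formula for $t\ge1/2$ and by boundedness for $t\le1/2$. The first two moments of $1-t$ under the density $d\,t^{d-1}$ are at most $1/d$ and $2/d^2$.
\end{proof}

\begin{Lem}[Displacement]\label{disp}
If $a$ satisfies {\rm(S3)}, then $\langle(\chi-1)\rho^{r-2}\rangle_a\ge0$.
\end{Lem}

\begin{proof}
Let $g=\gain_{\Lambda\setminus\{a\}}$. For $y$ near $a$, the cell of $y$ in $(\Lambda\setminus\{a\})\cup\{y\}$ has the radial function $\rho_y$ given by
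\[
\frac1{\rho_y(\theta)}=\max_{b\ne a}\frac{2\theta\cdot(b-y)}{|b-y|^2},
\]
where only finitely many $b$ matter. The gradient of $g$ is the integral of $r|x-y|^{r-2}(x-y)$ over this cell, that is,
\[
\nabla g(y)=\frac{rd}{d+r-1}\int\rho_y(\theta)^{d+r-1}\,\theta\,d\sigma(\theta).
\]
The functions $y\mapsto\rho_y(\theta)$ are uniformly Lipschitz near $a$, and for almost every $\theta$ they are differentiable at $a$. At $y=a$ we find $\theta\cdot\nabla_y(1/\rho_y)=\rho^{-2}-2\ell^{-2}$, so $\theta\cdot\nabla_y\rho_y=1/\chi-1$. By dominated convergence $g$ is twice differentiable at $a$, and the trace of its Hessian is
\[
rd\,\bigl\langle(1/\chi-1)\rho^{r-2}\bigr\rangle_a .
\]
This is nonpositive by (S3). It remains to note that $\chi-1\ge1-1/\chi$.
\end{proof}

\section{Inequalities for stationary codebooks}\label{s3}

By a \emph{stationary codebook} we mean a random Delone set $\Lambda$ with deterministic constants and translation invariant law. No optimality is assumed in this section. A \emph{mark} is a quantity $\xi_a=\xi(\Lambda-a)$ attached to the points $a\in\Lambda$, and we put
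\[
\E^0\xi_a=\E\sum_{a\in\Lambda\cap B(0,1)}\xi_a .
\]
The \emph{intensity} is $\E^01$. When it equals one, $\E^0$ is the expectation for the Palm probability $\PP^0$. Let $a_0$ be the almost surely unique point of $\Lambda$ nearest to the origin, and let $D=|a_0|$. For $f\ge0$ we have the standard formulas (see \cite[Chapters 9 and 10]{LP})
\begin{equation}\label{palm}
\E\sum_{a\in\Lambda}f(a,\xi_a)=\E^0\!\int f(x,\xi_a)\,dm(x),\qquad
\E f(D,\xi_{a_0})=\E^0\!\int_{W_a}f(|x-a|,\xi_a)\,dm(x).
\end{equation}
In particular $\E^0V_a=1$, $\E^0I_a=\E D^r$ and $\E^0\xi_a=\E(\xi_{a_0}/V_{a_0})$.

\subsection{An upper bound for the distance between neighbors}

Let $H_j=1+\frac12+\dots+\frac1j$.

\begin{Pro}\label{vor}
In every dimension, every stationary codebook satisfies
\[
\E D^2\ \ge\ \frac{d+3-2H_{d+2}}{2(d+1)}\;\E^0\langle\ell^2\rangle_a .
\]
\end{Pro}

\begin{proof}
Displace the points independently and uniformly in small balls. By dominated convergence, both sides converge to their original values as the radius tends to $0$. So we may assume that $\Lambda$ is in general position.

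The Delaunay tessellation is then simplicial. A Delaunay simplex $S$ of dimension $k$ is dual to the Voronoi face $F_S=\bigcap_{a\in S}W_a$ of dimension $d-k$, where $a\in S$ runs over the vertices. The affine hulls of $S$ and $F_S$ are orthogonal and meet in the circumcenter $o_S$ of $S$. Let $|S|$ be the $k$-volume of $S$, let $R_S$ be its circumradius and, for $k\ge1$, let $L(S)$ be the mean of its squared edge lengths. For the translation invariant functions $f$ used below, put
\[
[f]_k=\lim_{t\to\infty}t^{-d}\,\E\sum_{S\subset[0,t]^d,\ \dim S=k}\binom dk^{-1}|S|\int_{F_S}f(S,x)\,dx ,
\]
where $dx$ is $(d-k)$-dimensional volume. Then $[1]_0=1$ and $[d(\cdot,\Lambda)^2]_0=\E D^2$. For an edge $S$, the product of $|S|/d$ and the area of $F_S$ is the total volume of the two pyramids over $F_S$ with apexes in $S$. Therefore $[L]_1=\E^0\langle\ell^2\rangle_a$.

\emph{Step 1: passing from $k$ to $k+1$.} Let $k<d$. The facets of $F_S$ are the faces $F_T$, where $T$ is a Delaunay simplex formed by $S$ and one more vertex $b$. Let $e$ be the unit normal to $S$ within the affine hull of $T$, pointing towards $b$. It is the outer normal of $F_S$ along $F_T$. The height of $b$ over $S$ is $(k+1)|T|/|S|$. If $\beta_b$ denotes the barycentric coordinate of $o_T$ at $b$, which may be negative, then
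\[
(x-o_S)\cdot e=(o_T-o_S)\cdot e=\beta_b\,(k+1)|T|/|S|\qquad\text{for }x\in F_T .
\]
Apply the divergence theorem on $F_S$ to the field $f(S,x)(x-o_S)$, multiply by $|S|$ and sum over $S$. Since $\Lambda$ is Delone, the simplices near the boundary of $[0,t]^d$ contribute $O(t^{d-1})$. Using $(d-k)\binom dk=(k+1)\binom d{k+1}$, we obtain
\begin{equation}\label{level}
\Bigl[f+\frac{(x-o_S)\cdot\nabla f}{d-k}\Bigr]_k=\Bigl[\sum_{b\in T}\beta_b\,f(T\setminus b,x)\Bigr]_{k+1},
\end{equation}
where $T\setminus b$ is the face of $T$ opposite to $b$.

\emph{Step 2: the edge lengths increase with $k$.} Let $T$ have $j$ vertices and centroid $g$. Then
\begin{equation}\label{circ}
\binom j2L(T)=j\sum_{b\in T}|b-g|^2\le j^2R_T^2 .
\end{equation}
For vertices $b,c$ we have $|b-c|^2=2R_T^2-2(b-o_T)\cdot(c-o_T)$. Hence $\sum_b\beta_b|b-c|^2=2R_T^2$ for every $c$. For $j\ge3$ it follows that
\[
\binom{j-1}2\sum_b\beta_bL(T\setminus b)=\binom j2L(T)-2jR_T^2\le\binom{j-1}2L(T),
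\]
where we used (\ref{circ}). So (\ref{level}) with $f=L$ gives $[L]_1\le[L]_2\le\dots\le[L]_d$. By (\ref{circ}) again,
\begin{equation}\label{ck}
c_k:=[R_S^2]_k\ge\frac k{2(k+1)}\,[L]_1,\qquad 0\le k\le d .
\end{equation}

\emph{Step 3: summation.} Take $f=d(x,\Lambda)^2$, which equals $R_S^2+|x-o_S|^2$ on $F_S$, and let $M_k=[f]_k$. By (\ref{level}),
\[
(d-k+2)M_k=(d-k)M_{k+1}+2c_k\quad(k<d),\qquad M_d=c_d .
\]
After multiplication by $d-k+1$ these relations telescope. With (\ref{ck}) they give
\[
(d+1)(d+2)M_0=2\sum_{k=0}^d(d-k+1)c_k\ge[L]_1\sum_{k=0}^d\frac{k(d-k+1)}{k+1}.
\]
The last sum equals $\frac12(d+1)(d+2)-(d+2)(H_{d+2}-1)$, and the assertion follows.
\end{proof}

\begin{Remark}
Equality holds for $\mathbb Z$ and for the hexagonal lattice. The factor $d+3-2H_{d+2}$ comes from the regular simplex and also occurs in the lower bound for $Q$ conjectured by Conway and Sloane \cite{CS}. The products $S\times F_S$ are, up to scaling, the cells of Edelsbrunner's mixed complex \cite{Ed}; their volumes are also used in \cite{EN}.
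\end{Remark}

\subsection{A lower bound for the volume of empty balls}

Let $\varphi$ and $\Phi$ be the density and distribution function of a standard normal variable $Z$, and let $G$ be a standard Gaussian vector in $\R^d$. We use the following special case of the theorem of \cite{MNT}, which is stated and proved directly in \cite[Lemma~4.1]{M}. If $u_1,\dots,u_N$ are unit vectors and $f_1,\dots,f_N:\R\to[0,\infty)$ are bounded log-concave functions with $\E f_i(Z)>0$ and $\E Zf_i(Z)=0$, then
\begin{equation}\label{prod}
\E\prod_if_i(u_i\cdot G)\ge\prod_i\E f_i(Z).
\end{equation}
The next lemma is a one-sided version of \v Sid\'ak's inequality. Its proof follows the centering argument of \cite{M}.

\begin{Lem}\label{sidak}
For countably many unit vectors $u_i$ and numbers $c_i\ge c_*\ge2$,
\[
\PP(u_i\cdot G\le c_i\text{ for all }i)\ge\exp\Bigl(-(1+Ce^{-c_*^2/4})\sum_i(1-\Phi(c_i))\Bigr).
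\]
\end{Lem}

\begin{proof}
It suffices to treat finite families. For $c>0$ let
\[
\Psi(c)=\min_{\vartheta\in\R}\log\E\bigl(e^{\vartheta Z}1_{\{Z\le c\}}\bigr)=\min_{\vartheta\in\R}\bigl(\vartheta^2/2+\log\Phi(c-\vartheta)\bigr).
\]
The unique minimizer $\vartheta=\vartheta(c)$ satisfies $\vartheta=\varphi(c-\vartheta)/\Phi(c-\vartheta)>0$, and the function $e^{\vartheta z}1_{\{z\le c\}}$ is admissible in (\ref{prod}). Moreover $\Psi'(c)=\vartheta(c)$ and $\Psi<0$. The choice $\vartheta=1/c$ shows that $\Psi(0+)=-\infty$.

Consequently $\sum_i\Psi(c_i+u_i\cdot y)-|y|^2/2$ attains its maximum over the open set of $y\in\R^d$ on which it is defined. At a maximum point we have $y=\sum_i\vartheta(c_i+u_i\cdot y)\,u_i$. Then (\ref{prod}) gives
\[
e^{|y|^2/2}\,\PP(u_i\cdot G\le c_i\text{ for all }i)=\E\Bigl(e^{y\cdot G}\prod_i1_{\{u_i\cdot G\le c_i+u_i\cdot y\}}\Bigr)\ge\exp\sum_i\Psi(c_i+u_i\cdot y).
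\]
Comparing the maximum with the value at $y=0$, we see that the probability is at least $\exp\sum_i\Psi(c_i)$.

The function $z+\varphi(z)/\Phi(z)$ is increasing and is smaller than $1$ at $z=0$. For $c\ge2$ we therefore have $c-\vartheta\ge0$. This gives first $\vartheta\le1$ and then $\vartheta\le2\varphi(c-1)$. Hence
\[
\vartheta(c)\le\varphi(c)e^{c\vartheta}/\Phi(c-1)\le(1+Ce^{-c^2/4})\varphi(c).
\]
Since $\Psi(\infty)=0$, we have $-\Psi(c)=\int_c^\infty\vartheta$, and the lemma follows.
\end{proof}

\begin{Pro}\label{void}
Let $\Lambda$ be a stationary codebook of intensity one.
\begin{enumerate}
\item[\rm(a)] $\E D^d\ge1-C\eps_d$.
\item[\rm(b)] For all marks $w_a\in[1/d,\log d]$,
\[
\PP\bigl(|a|^d>w_a\text{ for all }a\in\Lambda\bigr)\ge\exp(-\E^0w_a)-Cd^{-9/20}.
\]
\end{enumerate}
\end{Pro}

\begin{proof}
Put $U(x)=\frac d2(|x|^2-1)$, so that $|x|^d=(1+2U(x)/d)^{d/2}$. Then $m\{U\le t\}\le e^t$, and
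\begin{equation}\label{U}
e^{U(x)}\le(1+C\eps_d)|x|^d\qquad\text{if }|U(x)|\le\log d .
\end{equation}
Let $G$ be independent of $\Lambda$, and put
\[
s=64\log d,\qquad Y=\frac{\sqrt s}{d}\,G,\qquad \eta=\frac s{2d}\bigl(|G|^2-d\bigr).
\]
Then $\E e^{\pm\eta}=(1\mp s/d)^{-d/2}e^{\mp s/2}\le1+C\eps_d$. We claim that, for all marks $t_a\le\log d$,
\begin{equation}\label{claim}
\PP\bigl(U(a)>t_a+\eta\text{ for all }a\bigr)\ge\exp\bigl(-(1+C\eps_d)\,\E^0e^{t_a}\bigr)-d^{-15}.
\end{equation}

By stationarity, applied conditionally on $G$, the probability does not change if $U(a)$ is replaced by
\[
U(a-Y)=U(a)-\sqrt s\,a\cdot G+s/2+\eta .
\]
The term $\eta$ then cancels, and the event becomes
\[
\frac a{|a|}\cdot G<c_a:=\frac{U(a)+s/2-t_a}{\sqrt s\,|a|}\qquad\text{for all }a\in\Lambda .
\]
By (\ref{palm}),
\[
\E\sum_a(1-\Phi(c_a))=\E\operatorname{card}\{a\mid U(a-Y)\le t_a+\eta\}\le\E e^\eta\;\E^0e^{t_a}.
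\]
Suppose that $c_a<\sqrt s/4$. Since $|a|\le1+U(a)/d$, this implies
\[
\Bigl(1-\frac s{4d}\Bigr)U(a)\le t_a-\frac s4\le-15\log d ,
\]
and so $U(a)\le-15\log d$. Such a point $a$ exists with probability at most $d^{-15}$. If there is none, we apply Lemma~\ref{sidak} conditionally on $\Lambda$ with $c_*=\sqrt s/4$, for which $e^{-c_*^2/4}=1/d$. Jensen's inequality now gives (\ref{claim}).

(a) Take $t_a=\log w$ in (\ref{claim}) and integrate over $0<w<\log d$. This yields
\[
\E\min\bigl(e^{U(a_0)-\eta},\log d\bigr)\ge1-C\eps_d .
\]
Given $\Lambda$, the expectation of this minimum is at most $(1+C\eps_d)D^d+2/d$. Indeed, for $|U(a_0)|\le\log d$ this follows from (\ref{U}). For $U(a_0)<-\log d$ we have $e^{U(a_0)}\le1/d$. For $U(a_0)>\log d$ we have $D^d\ge1+U(a_0)>\log d$.

(b) Let $\tau=s\sqrt{(\log d)/d}$. The standard bound $\PP(|G|^2\le d-2\sqrt{d\log d})\le1/d$ gives $\PP(\eta<-\tau)\le1/d$. Take $t_a=\log w_a+2\tau$. If $\eta\ge-\tau$ and $U(a)>t_a+\eta$, then $U(a)>\log w_a+\tau$. This implies $|a|^d>w_a$, by (\ref{U}) and because $|a|$ is increasing in $U(a)$. So the probability in (b) is at least $\exp(-(1+C\tau)\E^0w_a)-2/d\ge\exp(-\E^0w_a)-C\tau$.
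\end{proof}

\section{The local behavior of stable stationary codebooks}\label{s4}

We first define the radial profile. For a bounded Voronoi cell $W$ with radial function $\rho$, let
\[
F_W(w)=\sigma\{\rho^d>w\,m(W)\},\qquad \Delta(W)=\int_0^\infty|F_W(w)-e^{-w}|\,dw .
\]
Thus $F_W(w)$ is the fraction that lies inside $W$ of the sphere which is centered at the codepoint and encloses $w$ times the volume of $W$. It is invariant under similarities and has integral $1$, so $\Delta(W)\le2$. For unbounded cells we put $\Delta(W)=2$.

\begin{Thm}\label{stat}
Let $\gamma_1\le\gamma_2$ be constants, and let $\Lambda$ be a stationary codebook of intensity one which is almost surely $(\gamma_1,\gamma_2)$-stable. Then $|\E D^r-1|\le C/d$ and
\begin{gather}
1-C\eps_d\le\frac dr\,\gamma_1\le\frac dr\,\gamma_2\le1+C\eps_d,\label{st1}\\
\E^0|V_a-1|+\E^0|I_a-1|\le C\eps_d,\label{st2}\\
\E^0\Delta(W_a)\le Cd^{-1/5}.\label{st3}
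\end{gather}
\end{Thm}

\begin{proof}
\emph{Step 1: the radius is close to one.} By stationarity and (S1),
\begin{equation}\label{ins}
\gamma_1\ge\E\gain_\Lambda(0)=\E\int(D^r-|x|^r)_+\,dm(x)=\frac r{d+r}\,\E D^{d+r}.
\end{equation}
By (S2), Lemma~\ref{del} and $\chi\le2$,
\[
\gamma_2\le\frac Cd\,\E D^r\le\frac Cd\,(\E D^{d+r})^{r/(d+r)}.
\]
Since $\gamma_1\le\gamma_2$, it follows that $\E D^{d+r}\le C$. In particular $\E D^2\le1+C/d$. Put
\[
Z_a=\frac1d\,\langle\rho^d+\rho^{-d}\rangle_a .
\]
We have $\langle\rho^{-d}\rangle_a=1$ and, by (\ref{palm}), $\E^0\langle\rho^d\rangle_a=2\,\E D^d$. Hence $\E^0Z_a\le C/d$. By convexity, $|\rho^t-1|\le\frac{|t|}d(\rho^d+\rho^{-d})$ for $|t|\le d$. Thus
\begin{equation}\label{weights}
\langle|\rho^t-1|\rangle_a\le CZ_a\quad\text{for }t\in\{2,r,r-2\},\qquad V_a/d\le Z_a .
\end{equation}
It follows that $|I_a-V_a|\le CZ_a$, and therefore $|\E D^r-1|\le C/d$.

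\emph{Step 2: a common majorant.} By (\ref{weights}), the powers of $\rho$ in Lemmas~\ref{del} and \ref{disp} can be dropped at the cost of $CZ_a$. So, for a suitable $C$, the mark $K_a=\langle\chi\rangle_a+CZ_a$ satisfies
\begin{equation}\label{K1}
K_a\ge\frac dr\,\gamma_2\qquad\text{and}\qquad K_a\ge V_a\qquad\text{for every }a\in\Lambda .
\end{equation}
On the other hand, $\chi\rho^2=\ell^2/2$. By (\ref{weights}) and Proposition~\ref{vor},
\begin{equation}\label{K2}
\E^0K_a\le\frac{d+1}{d+3-2H_{d+2}}\,\E D^2+\frac Cd\le1+\frac{C\log d}d .
\end{equation}
This proves the upper bound in (\ref{st1}). The lower bound follows from (\ref{ins}), Jensen's inequality and Proposition~\ref{void}(a).

Both minorants in (\ref{K1}) thus have mean at least $1-C\eps_d$, and (\ref{K2}) gives
\[
\E^0\Bigl|V_a-\frac dr\gamma_2\Bigr|\le\E^0(K_a-V_a)+\E^0\Bigl(K_a-\frac dr\gamma_2\Bigr)\le C\eps_d .
\]
Together with (\ref{st1}) and Step~1, this proves (\ref{st2}).

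\emph{Step 3: the profile.} Let $F_a(w)=\sigma\{\rho^d>w\}$, $\omega(w)=\PP(D^d>w)$ and $\delta=d^{-1/5}$. Let $\zeta=Cd^{-9/20}$ be the error term of Proposition~\ref{void}(b). After increasing $C$, we have $\omega(w)-e^{-w}+\zeta\ge0$ on $[0,\log d]$; for $w<1/d$ use $\omega(w)\ge1-w$. By (\ref{ins}) and (\ref{st1}), $\int_0^\infty\omega=\E D^d\le1+C\eps_d$. Hence
\begin{equation}\label{om}
\int_0^{\log d}\bigl(\omega(w)-e^{-w}+\zeta\bigr)\,dw\le C\zeta\log d .
\end{equation}

Fix $w\in[1/d,\log d-\delta]$ and call $a$ \emph{deficient} if $F_a(w)<e^{-w-\delta}$. Give the mark $w_a=w$ to the deficient points and $w_a=w+\delta$ to the others. If $|a|^d>w_a$ for all $a$, then either $D^d>w+\delta$, or $a_0$ is deficient and $w<D^d\le w+\delta$. By (\ref{palm}) and the monotonicity of $F_a$, the second event has probability at most $\delta\,\E^0(F_a(w);\,a\text{ deficient})$. So Proposition~\ref{void}(b) gives
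\[
\omega(w+\delta)+\delta\,\E^0\bigl(F_a(w);\,a\text{ deficient}\bigr)\ge e^{-w-\delta}\bigl(1+\delta\,\PP^0(a\text{ deficient})\bigr)-\zeta ,
\]
that is,
\[
\delta\,\E^0\bigl(e^{-w-\delta}-F_a(w)\bigr)_+\le\omega(w+\delta)-e^{-w-\delta}+\zeta .
\]
We integrate over $w$ and use (\ref{om}). This yields
\[
\E^0\int_0^\infty\bigl(e^{-w}-F_a(w)\bigr)_+\,dw\le\delta+\frac Cd+\frac{C\zeta\log d}\delta\le Cd^{-1/5}.
\]
Since $\E^0\int F_a=\E^0V_a=1$, the negative part has the same mean integral as the positive part. Finally $F_{W_a}(w)=F_a(wV_a)$, so $\int|F_{W_a}-F_a|=|1-V_a|$ by monotonicity. Now (\ref{st3}) follows from (\ref{st2}).
\end{proof}

\section{Sharp local quantization rates for absolutely continuous probabilities}\label{s5}

We now state the main result. Its proof comes after the construction of the local limits of $\alpha_n$.

\begin{Thm}\label{main}
For every $r>0$ there is a constant $C$ with the following property. Let $d\ge C$, let $P$ be an absolutely continuous probability on $\R^d$ with a finite moment of some order larger than $r$, and let $\alpha_n$ be $n$-optimal codebooks of order $r$ for $P$ and the Euclidean norm. Then
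\begin{align}
\limsup_{n\to\infty}\ \frac1n\sum_{a\in\alpha_n}\Bigl|\frac{nI_{n,a}}{e_{n,r}^r}-1\Bigr|&\le\frac{C(\log d)^2}d,\label{m1}\\
\limsup_{n\to\infty}\ \frac1n\sum_{a\in\alpha_n}\bigl|nP_r(W_{n,a})-1\bigr|&\le\frac{C(\log d)^2}d,\label{m2}\\
\limsup_{n\to\infty}\ \Bigl|\frac{dn}r\cdot\frac{e_{n,r}^r-e_{n+1,r}^r}{e_{n,r}^r}-1\Bigr|&\le\frac{C(\log d)^2}d,\label{m3}\\
\limsup_{n\to\infty}\ \frac1n\sum_{a\in\alpha_n}\Delta(W_{n,a})&\le Cd^{-1/5}.\label{m4}
\end{align}
\end{Thm}

\subsection{Local limits of optimal codebooks}

In this subsection $d$ is arbitrary and fixed. For $x$ with $h(x)>0$ put
\[
t_n(x)=(\kappa np(x))^{1/d},\qquad\Lambda_{n,x}=t_n(x)(\alpha_n-x),\qquad h_{n,x}(z)=\frac{h(x+z/t_n(x))}{h(x)} .
\]
The substitution $z=t_n(x)(y-x)$ carries $nP_r$ to $h_{n,x}^{d/(d+r)}m$. For every finite set $\beta$ it gives
\begin{equation}\label{scale}
\int d(y,\beta)^r\,dP(y)=u_n\int d\bigl(z,t_n(x)(\beta-x)\bigr)^rh_{n,x}(z)\,dm(z),\qquad u_n=\kappa^{-r/d}(A/n)^{1+r/d}.
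\end{equation}
The unit $u_n$ does not depend on $x$. By (\ref{zador}),
\begin{equation}\label{q}
\frac{e_{n,r}^r}{nu_n}\longrightarrow q:=\kappa^{r/d}Q .
\end{equation}

Put $\mu_n=(e_{n,r}^r-e_{n+1,r}^r)/u_n$. By \cite[Proposition~2.3]{GLP}, the sequence $(\mu_n)$ is bounded and bounded away from $0$. Let $u_n\gamma_{1,n}$ be the supremum of the decrease of the error when one point is added to $\alpha_n$. Let $u_n\gamma_{2,n}$ be the smallest increase when one point is deleted. Then
\begin{equation}\label{mm}
\gamma_{1,n}\le\mu_n,\qquad u_{n-1}\mu_{n-1}\le u_n\gamma_{2,n},\qquad\gamma_{1,n}\le\gamma_{2,n}.
\end{equation}
The first two inequalities are immediate; they underlie the micro--macro inequalities of \cite{GLP}. The third follows from the optimality of $\alpha_n$ by integrating
\[
d\bigl(x,(\alpha_n\setminus\{a\})\cup\{y\}\bigr)^r\le d(x,\alpha_n\cup\{y\})^r+d(x,\alpha_n\setminus\{a\})^r-d(x,\alpha_n)^r .
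\]
In the rest of this subsection, $n$ runs through a subsequence along which $\gamma_{1,n}\to\gamma_1$ and $\gamma_{2,n}\to\gamma_2$ in $[0,\infty]$.

Call a sequence $(x_n)$ \emph{regular} if $h(x_n)>0$ and $h_{n,x_n}\to1$ in $L^1_{\rm loc}$. In that case $h_{n,x_n}^{d/(d+r)}\to1$ in $L^1_{\rm loc}$ as well. By Lebesgue's differentiation theorem, the constant sequence $x$ is regular for $P_r$-almost every $x$. We identify discrete sets with their counting measures and use the vague topology, which is Polish.

\begin{Lem}\label{limit}
There are $\delta_0,R_0>0$ and a compact family $\mathcal S$ of $(\gamma_1,\gamma_2)$-stable Delone sets with these constants such that, for every regular $(x_n)$, the sequence $(\Lambda_{n,x_n})$ is relatively compact and has all its limit points in $\mathcal S$.
\end{Lem}

\begin{proof}
Write $\Lambda_n=\Lambda_{n,x_n}$ and $h_n=h_{n,x_n}$. If $d(y,\Lambda_n)\ge4R$, then inserting $y$ and using (\ref{scale}) shows that
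\[
\mu_n\ge(3^r-1)R^r\int_{B(y,R)}h_n\,dm .
\]
The right side tends to $(3^r-1)R^{d+r}$, locally uniformly in $y$. So there is an $R_0$, depending only on $r$, $d$ and $\sup\mu_n$, such that on every bounded set $d(\cdot,\Lambda_n)\le R_0$ for all large $n$. By convexity, the cells of the points $a\in\Lambda_n$ in a given bounded set then lie within distance $R_0$ of $a$. If such a point has a neighbor at distance $\delta$, deleting it costs at most
\[
u_n\sup_{0\le t\le R_0}\bigl((t+\delta)^r-t^r\bigr)\int_{B(a,R_0)}h_n\,dm .
\]
By (\ref{mm}) and $\inf\mu_n>0$, this forces $\delta\ge\delta_0$ for a fixed $\delta_0>0$ and all large $n$. Hence $(\Lambda_n)$ is relatively compact, and its limit points are Delone sets with constants $\delta_0,R_0$.

Along a convergent subsequence, inserting or deleting finitely many points changes the function $d(\cdot,\Lambda_n)^r$ only on a bounded set, and the change converges uniformly. So the change of the error, divided by $u_n$, converges to the corresponding integral with respect to $m$ for the limit set. Every limit set therefore satisfies (S1) and (S2). Since $\alpha_n$ is optimal, it satisfies (S3) with global maxima. Let $\mathcal S$ consist of all Delone sets with constants $\delta_0,R_0$ and these three properties. The same continuity shows that $\mathcal S$ is closed, hence compact.
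\end{proof}

\begin{Pro}\label{palmlim}
There are a further subsequence and a stationary codebook $\Lambda\in\mathcal S$ of intensity one with $\E D^r=q$ such that the empirical distribution of the triples
\[
\xi_{n,a}=\bigl(nP_r(W_{n,a}),\ I_{n,a}/u_n,\ \Delta(W_{n,a})\bigr),\qquad a\in\alpha_n,
\]
converges weakly to the law of $\xi_a=(V_a,I_a,\Delta(W_a))$ under $\PP^0$.
\end{Pro}

\begin{proof}
Let $X$ have law $P_r$. By Lemma~\ref{limit}, the distance from $\Lambda_{n,X}$ to the compact set $\mathcal S$ tends to $0$ almost surely. So along a subsequence $\Lambda_{n,X}$ converges in law to a random $\Lambda\in\mathcal S$.

\emph{Stationarity.} Let $f$ be bounded and continuous, let $z\in\R^d$ and let $\delta>0$. Round $p$ up to the next integer power of $1+\delta$, and define $\tilde t_n$ and $\tilde\Lambda_{n,x}$ with the rounded function. On each of its level sets $E\subset\{p>0\}$ the scale $\tilde t_n$ is constant, so
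\[
\Bigl|\int_E\bigl(f(\tilde\Lambda_{n,x}-z)-f(\tilde\Lambda_{n,x})\bigr)\,dP_r(x)\Bigr|\le\|f\|_\infty\,\bigl\|(p1_E)(\cdot-z/\tilde t_n)-p1_E\bigr\|_1\longrightarrow0 .
\]
By dominated convergence the same holds for the integral over $\R^d$. The set $\tilde\Lambda_{n,x}$ is a dilation of $\Lambda_{n,x}$ by a factor in $[1,1+\delta]$. As $\delta\to0$, such dilations change $f$ and $f(\cdot-z)$ by amounts that tend to $0$ uniformly on $\mathcal S$. Letting first $n\to\infty$ and then $\delta\to0$, we get $\E f(\Lambda-z)=\E f(\Lambda)$.

\emph{The cell at the origin.} Let $a_n(X)$ be the point of $\alpha_n$ nearest to $X$. By regularity, the difference between $\xi_{n,a_n(X)}$ and the triple $(V,I,\Delta)$ of the cell of $\Lambda_{n,X}$ containing $0$ tends to $0$ almost surely. The latter triple is a continuous function of the set at every Delone set that has a unique point nearest to $0$. Hence $\xi_{n,a_n(X)}\to\xi_{a_0}$ in law. For continuous $f\ge0$, Fatou's lemma and (\ref{palm}) give
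\begin{equation}\label{fatou}
\liminf\frac1n\sum_{a\in\alpha_n}f(\xi_{n,a})\ge\liminf\E\,\frac{f(\xi_{n,a_n(X)})}{nP_r(W_{n,a_n(X)})}\ge\E\,\frac{f(\xi_{a_0})}{V_{a_0}}=\E^0f(\xi_a).
\end{equation}

\emph{Intensity and error.} The choice $f=1$ shows that the intensity $\iota$ is at most $1$. Also $\E\,d(0,\Lambda_{n,X})^r=e_{n,r}^r/(nu_n)$, so $\E D^r\le q$ by (\ref{q}) and Fatou's lemma. Conversely, let $N_t$ be the number of points of $\Lambda$ within distance $R_0$ of $[0,t]^d$. By the definition of $Q$, the mean of $d(\cdot,\Lambda)^r$ over this cube is at least $Qt^rN_t^{-r/d}$. Since $\E N_t\sim\iota t^d/\kappa$, Jensen's inequality gives $\E D^r\ge q\,\iota^{-r/d}$. Therefore $\iota=1$ and $\E D^r=q$.

The weak convergence follows by applying (\ref{fatou}) to $f$ and $1-f$ for continuous $f$ with $0\le f\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Every subsequence has a further subsequence to which Proposition~\ref{palmlim} applies, and Theorem~\ref{stat} applies to the limit $\Lambda$. In particular,
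\begin{equation}\label{q1}
|q-1|\le C/d .
\end{equation}
The numbers $nI_{n,a}/e_{n,r}^r$, $a\in\alpha_n$, have mean $1$. So by (\ref{q}), along the subsequence,
\[
\frac1n\sum_a\Bigl|\frac{nI_{n,a}}{e_{n,r}^r}-1\Bigr|=\frac2n\sum_a\Bigl(1-\frac{nI_{n,a}}{e_{n,r}^r}\Bigr)_+\longrightarrow2\,\E^0(1-I_a/q)_+ .
\]
The limit is at most $C\eps_d$ by (\ref{st2}) and (\ref{q1}). This proves (\ref{m1}). The same argument with $nP_r(W_{n,a})$ and $V_a$ proves (\ref{m2}). Since $\Delta\le2$, (\ref{m4}) follows from (\ref{st3}).

Finally, by (\ref{st1}), all limit points of $\frac dr\gamma_{1,n}$ and $\frac dr\gamma_{2,n}$ lie within $C\eps_d$ of $1$. Since $u_n/u_{n-1}\to1$, (\ref{mm}) gives, along the full sequence,
\begin{equation}\label{mu}
1-C\eps_d\le\liminf_{n\to\infty}\frac dr\mu_n\le\limsup_{n\to\infty}\frac dr\mu_n\le1+C\eps_d .
\end{equation}
Together with (\ref{q}) and (\ref{q1}), this is (\ref{m3}).\qed

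\begin{Remark}
(a) By (\ref{m4}), for most cells the ball of equal volume centered at the codepoint contains a fraction close to $1-1/e$ of the cell. In this sense the cells do not become balls.

(b) For $r=2$, (\ref{del2}) reads $\loss_\Lambda(a)\le\langle\ell^2\rangle_a/(d+1)$. With (\ref{mm}) and Propositions~\ref{vor} and \ref{palmlim}, this gives an explicit bound in every dimension:
\[
\limsup_{n\to\infty}\ n\,\frac{e_{n,2}^2-e_{n+1,2}^2}{e_{n,2}^2}\le\frac2{d+3-2H_{d+2}} .
\]
\end{Remark}

\section{Dimension-free bounds for every cell}\label{s6}

Theorem~\ref{main} allows a small proportion of exceptional cells. Its estimate (\ref{m3}), however, holds for every large $n$, and this constrains all cells.

\begin{Thm}\label{every}
For every $r>0$ there is a $d_0$ with the following property. Let $d\ge d_0$, let $P$ and $\alpha_n$ be as in Theorem~\ref{main}, and let $h$ be continuous and positive on a neighborhood of a compact set $K$. Then, for all large $n$ and all $a\in\alpha_n$ with $W_{n,a}\cap K\ne\varnothing$,
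\[
\frac13\le\frac{nI_{n,a}}{e_{n,r}^r}\le4,\qquad\frac{2^{-r}}3\le nP_r(W_{n,a})\le4 .
\]
\end{Thm}

\begin{proof}
Consider any sequence of cells $W_{n,a_n}$ that meet $K$, and choose $x_n\in W_{n,a_n}\cap K$. The sequence $(x_n)$ is regular. By Lemma~\ref{limit}, along a subsequence $\Lambda_{n,x_n}$ converges to a Delone set $\Lambda$ and the image of $a_n$ converges to some $a\in\Lambda$. Then $nP_r(W_{n,a_n})\to V_a$ and $nI_{n,a_n}/e_{n,r}^r\to I_a/q$. Write $o(1)$ for quantities bounded by a function of $r$ and $d$ that tends to $0$ as $d\to\infty$. In view of (\ref{q1}) and $9\pi/8<4$, it suffices to show that
\begin{equation}\label{goal}
\tfrac12-o(1)\le I_a\le\tfrac{9\pi}8+o(1),\qquad 2^{-r-1}-o(1)\le V_a\le\tfrac{9\pi}8+o(1).
\end{equation}
We pass to the limit as in Lemma~\ref{limit} and use (\ref{mu}). This shows that deleting a point of $\Lambda$ costs at least $(1-o(1))r/d$. It also shows that a finite modification which increases the number of points by one gains at most $(1+o(1))r/d$.

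\emph{Lower bounds.} Lemma~\ref{del} and $\chi\le2$ give $I_a\ge\frac12-o(1)$. If $d(y,\Lambda)=2R$, then $d(\cdot,\Lambda)\ge R$ on $B(y,R)$, and so $\gain_\Lambda(y)\ge\frac r{d+r}R^{d+r}$. Hence $d(\cdot,\Lambda)\le R_2$ for some $R_2=2+o(1)$. The lower bound for $V_a$ follows from $I_a\le R_2^rV_a$.

\emph{Upper bounds.} Assume that $a=0$. Let $R_1=1-d^{-1/2}$ and $W'=W_a\setminus B(0,R_1)$, so that $m(W_a\setminus W')\le e^{-\sqrt d}$. Put
\[
M_j=\int_{W'}|x|^{r-j}\,dm\quad(j=0,1,2),\qquad\nu=\int|\theta_1|\,d\sigma=(1+o(1))\sqrt{\frac2{\pi d}},\qquad t=\frac{\nu M_1}{M_2}\le\frac C{\sqrt d}.
\]
Replace $a$ by the two points $\pm t\theta$, where $|\theta|=1$. Outside $W_a$ the error does not increase. At $x\in W'$ it decreases by at least
\[
|x|^r-(|x|^2-\psi)^{r/2}\ge\frac r2|x|^{r-2}\psi-C\psi^2,\qquad\psi=2t|\theta\cdot x|-t^2 .
\]
Here $|\psi|\le C/\sqrt d$ and $\int\psi^2d\sigma\le C/d^2$. Averaging over $\theta$, we obtain
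\[
(1+o(1))\frac rd\ge\frac r2\,\nu^2\,\frac{M_1^2}{M_2}-\frac{CM_0}{d^2}-Ce^{-\sqrt d}.
\]
On $W'$ we have $(|x|-R_1)(R_2-|x|)\ge0$, so
\[
(R_1+R_2)M_1\ge M_0+R_1R_2M_2\ge2\sqrt{R_1R_2M_0M_2}.
\]
Hence $M_1^2/M_2\ge(\frac89-o(1))M_0$, and therefore $M_0\le\frac{9\pi}8+o(1)$. Since $I_a\le M_0+e^{-\sqrt d}$ and $V_a\le R_1^{-r}M_0+e^{-\sqrt d}$, this proves (\ref{goal}).
\end{proof}

\end{document}
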